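# Bounded imaginary powers of cone differential operators without the cone calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roidos and Schrohe proved that elliptic cone differential operators whose resolvent has a certain structure have bounded imaginary powers on higher order Mellin–Sobolev spaces. They used this to solve the Cahn–Hilliard equation on manifolds with warped conical singularities. We give short proofs of both theorems. We place the resolvent between two interior parametrices on dyadic shells and control the remainder by a Hardy inequality. A resolvent bound on a single weighted $L^p$-space then yields a bounded $H^\infty$-calculus for every Sobolev order and every $p$. For the warped Laplacian, that single bound comes from an energy estimate.

## 1. Introduction

### 1.1. Setting

Let $\mathbb B$ be a compact manifold of dimension $n+1\ge2$ with boundary $Y$ and collar coordinates $(x,y)\in[0,1)\times Y$. Keep $x$ unchanged on $\{x\le\frac12\}$ and extend it smoothly, with values in $(\frac12,1]$, to the rest of $\mathbb B$.

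In the coordinates $(\log x,y)$, the interior $\mathbb B^\circ$ has a cylindrical end. Let $H^s_p$ be the corresponding Bessel potential spaces, with $L^p=H^0_p$. The measure near $Y$ is $\frac{dx}x\,dy$. The *Mellin–Sobolev spaces* are
$$\mathcal H^{s,\gamma}_p=x^{\gamma-\frac{n+1}2}H^s_p,\qquad s,\gamma\in\mathbb R,\quad 1<p<\infty .$$
The space $C_c^\infty=C_c^\infty(\mathbb B^\circ)$ is dense in each of them.

A *cone differential operator* of order $\mu\ge1$ is a differential operator $A=x^{-\mu}P$ on $\mathbb B^\circ$ such that near $Y$
$$P=\sum_{i=0}^\mu a_i(x)(x\partial_x)^i,\qquad a_i\in C^\infty\big([0,1),\operatorname{Diff}^{\mu-i}(Y)\big).$$
It may act on sections of a vector bundle. We always assume that $A$ is *elliptic*: the principal symbol of $P$ is invertible in the interior and, in the coordinates $(\log x,y)$, up to $x=0$. This class is preserved by transposition and by conjugation with powers of $x$.

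A *realization* $\underline A$ of $A$ in $\mathcal H^{0,\gamma}_p$ is the restriction of $A$ to a domain between $C_c^\infty$ and $\{u\in\mathcal H^{0,\gamma}_p: Au\in\mathcal H^{0,\gamma}_p\}$. For $0<\theta<\pi$ put $\Lambda_\theta=\{|\arg\lambda|\ge\theta\}\cup\{0\}$, and write $\langle\lambda\rangle=1+|\lambda|$. Our hypothesis will be
$$R(\lambda)=(\underline A-\lambda)^{-1}\text{ exists and }\ \|R(\lambda)\|\le C\langle\lambda\rangle^{-1}\quad\text{for }\lambda\in\Lambda_\theta. \tag{R}$$

By a Neumann series, (R) persists on $\Lambda=\Lambda_{\theta'}$ for some $\theta'<\theta$. Let $H_0^\infty$ be the space of bounded holomorphic functions on $\mathbb C\setminus\Lambda_\theta$ with power decay at $0$ and $\infty$. For such $f$, and with $\partial\Lambda$ suitably oriented,
$$f(\underline A)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)R(\lambda)\,d\lambda .$$
The operator $\underline A$ has a *bounded $H^\infty$-calculus of angle $\theta$* if (R) holds and $\|f(\underline A)\|\le C\|f\|_\infty$ for $f\in H_0^\infty$. The bound then extends to all bounded holomorphic $f$ [Ha, Ch. 5]. In particular, $\underline A$ has bounded imaginary powers: $\|\underline A^{it}\|\le Ce^{\theta|t|}$.

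### 1.2. Results

**Theorem 1.** *Suppose a realization $\underline A$ in $\mathcal H^{0,\gamma}_{p_0}$ satisfies (R) for one $p_0\in(1,\infty)$. Then for every $s\in\mathbb R$ and $1<p<\infty$ there is a constant $C$ such that*
$$\|R(\lambda)u\|_{\mathcal H^{s,\gamma}_p}\le C\langle\lambda\rangle^{-1}\|u\|_{\mathcal H^{s,\gamma}_p},\qquad \|f(\underline A)u\|_{\mathcal H^{s,\gamma}_p}\le C\|f\|_\infty\|u\|_{\mathcal H^{s,\gamma}_p}$$
*for all $u\in C_c^\infty$, $\lambda\in\Lambda$ and $f\in H^\infty_0$.*

In the next theorem, $\underline{\mathcal E}$ is a finite-dimensional space such that $\underline{\mathcal E}$ and $A\underline{\mathcal E}$ lie in $\bigcap_s\mathcal H^{s,\gamma}_p$. The spaces of singular functions in [RS] have this property.

**Theorem 2.** *For $s\ge0$, let $\underline A_s$ be the operator $A$ in $\mathcal H^{s,\gamma}_p$ with domain $\mathcal H^{s+\mu,\gamma+\mu}_p\oplus\underline{\mathcal E}$. If $\underline A_0$ satisfies (R), then every $\underline A_s$ has a bounded $H^\infty$-calculus of angle $\theta$. In particular, $\|\underline A_s^{it}\|\le C_se^{\theta|t|}$.*

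This contains [RS, Theorem 3.3]. The hypothesis there is that the resolvent of $\underline A_0$ exists on $\Lambda_\theta$ and has the form
$$\omega_1\big(x^\mu\operatorname{op}_M^\gamma(g)(\lambda)+G(\lambda)\big)\omega_2+(1-\omega_1)P(\lambda)(1-\omega_3)+G_\infty(\lambda), \tag{1}$$
with the four terms in certain classes of Schulze's parameter-dependent cone calculus. Each such term has norm $O(\langle\lambda\rangle^{-1})$ on $\mathcal H^{0,\gamma}_p$ [CSS, proof of Proposition 1]. So (1) implies (R), and we make no other use of (1).

Now let $g$ be a metric on $\mathbb B^\circ$ that equals $dx^2+x^2h(x)$ in the collar, where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. Let $\Delta$ be the Laplacian of $g$, and let $0=\lambda_0>\lambda_1>\dots$ be the distinct eigenvalues of $\Delta_{h(0)}$. As in [RS], assume
$$\frac{n-3}2<\gamma<\min\Big\{\frac{n-3}2+\bar\varepsilon,\ \frac{n+1}2\Big\},\qquad \bar\varepsilon=-\frac{n-1}2+\sqrt{\frac{(n-1)^2}4-\lambda_1}. \tag{2}$$

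Fix a smooth function $0\le\omega(x)\le1$ that equals $1$ on $[0,\frac14]$ and is supported in $[0,\frac12)$. Let $\mathbb C_\omega$ consist of the functions $\omega c$ with $c$ locally constant on $Y$.

**Theorem 3.** *Let $s\ge0$ and $2\le p<\infty$, and assume (2). Let $\underline\Delta$ be the Laplacian in $X=\mathcal H^{s,\gamma}_p$ with domain $\mathcal H^{s+2,\gamma+2}_p\oplus\mathbb C_\omega$.*

*(a) The operator $1-\underline\Delta$ has a bounded $H^\infty$-calculus of every angle $\theta\in(0,\pi)$.*

*(b) Suppose also that $s+2>\frac{n+1}p$ and $2<q<\infty$. For every $u_0\in X_q=(\mathcal D(\underline\Delta^2),X)_{1/q,q}$ there is $T>0$ such that*
$$\partial_tu+\Delta^2u+\Delta(u-u^3)=0,\qquad u(0)=u_0,$$
*has a unique solution in $W^1_q(0,T;X)\cap L^q(0,T;\mathcal D(\underline\Delta^2))$. This solution belongs to $C([0,T];X_q)$.*

This contains the theorem stated in the introduction of [RS] (Theorems 4.6 and 5.9 there), which assumes $p\ge n+1$. For connected $Y$, the domain is exactly their $\mathcal H^{s+2,\gamma+2}_p\oplus\mathbb C$. For disconnected $Y$, the summand $\mathbb C$ has to be read as one constant per tip, as in [LR]. With fewer constants, $1-\Delta$ is not onto, by Section 4.1.

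### 1.3. Earlier proofs, and what is new

Coriasco, Schrohe and Seiler [CSS] obtained bounded imaginary powers for $s=0$ by estimating the Dunford integral of each term of (1). Roidos and Schrohe [RS] extended those estimates to $s\ge0$. For the warped Laplacian they also needed the resolvent constructions of [SS1] and [GKM1], uniform bounds for a family of approximating operators, and perturbation theory for $R$-sectoriality.

The most direct later route known to us is due to Schrohe and Seiler [SS2], and it is the one followed in the survey [Sch]. Under three ellipticity conditions, one of which concerns the model cone operator, they construct the resolvent in the cone calculus. They then obtain a bounded $H^\infty$-calculus for $s\ge0$ using the techniques of [RS]. This covers the warped Laplacian. Conditions of this kind are also necessary for (R); see [GKM1, GKM2]. Lopes and Roidos [LR] extended the Cahn–Hilliard theorem to all $p\in(1,\infty)$ with $s+2>(n+1)/p$ and proved global existence results in dimensions two and three. Their linear theory also comes from the cone calculus.

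Thus Theorem 3 is known, and the statements of Theorems 1 and 2 are close to known ones. **What is new is the proof.**

- It uses no Mellin pseudodifferential operators, Green operators, model cone operator or $R$-boundedness.
- It does not assume bounded imaginary powers for $s=0$. All $s$ and $p$ are treated at once, so it also replaces the Dunford integral estimates of [CSS].
- In Theorem 1 it needs no description of the domain and no condition on the conormal symbol.
- It treats straight and warped cones in the same way.

The key is to combine identity (6) with Lemma 4. In (6) the resolvent occurs only between two regularizing operators, so only its norm between two shells in $L^{p_0}$ matters. Lemma 4 makes these norms summable.

The individual devices are classical. The interior parametrix is Seeley's [Se], and the derivation of (4) is Agmon's argument (compare [GKM1, Theorem 4.1]). Dyadic localization at a cone point goes back to [Ko, MP]. Using left and right parametrices together is familiar from proofs of spectral invariance. The weighted energy estimate is of Combes–Thomas type [CT]. We treat the Cahn–Hilliard equation in semilinear form, as in [LR].

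## 2. Standard tools

Choose $\phi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $k\ge0$ put
$$\phi_k=\phi(k+\log_2x),\qquad U_k=\{|k+\log_2x|<2\}.$$
Then $\sum_k\phi_k=1$, and $x\approx2^{-k}$ on the *shell* $U_k$. For large $k$ the shells are translates of each other along the cylinder, and we use translated charts and cut-off functions on them. In these charts the operators $2^{-k\mu}A|_{U_k}$ are uniformly elliptic, and their coefficients are bounded in $C^\infty$, uniformly in $k$.

We write $\omega_r=\omega(x/r)$ for $0<r\le1$. Constants in $\lesssim$ never depend on the shell indices, on $r$, on $\lambda$ or on $f$. We use four classical facts, none of which involves a spectral parameter.

**(A) Localization** [Tr, §2.4.7]. One has $\|u\|^p_{H^s_p}\approx\sum_k\|\phi_ku\|^p_{H^s_p}$. Hence, by Schur's test, $\|Tu\|_{H^s_p}\lesssim M\|u\|_{H^s_p}$ on $C_c^\infty$ whenever the row and column sums of the matrix $\big(\|\phi_jT\phi_k\|_{H^s_p\to H^s_p}\big)_{j,k}$ are at most $M$.

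**(B) Interior regularity.** The interior $L^p$-estimates for $P$ hold on the shells with uniform constants. Let $1<p_1\le p$ and $s\ge0$. Summing the estimates and using $\ell^{p_1}\subset\ell^p$ gives
$$u\in x^\alpha L^{p_1},\quad Pu\in x^\alpha H^s_p\quad\Longrightarrow\quad u\in x^\alpha H^{s+\mu}_p .$$

**(C) Kondrat'ev's theorem** [Ko, MP, LM]. Put $P_0=\sum a_i(0)(x\partial_x)^i$. Call $z\in\mathbb C$ a *root* if $\sum a_i(0)z^i$ is not invertible on $C^\infty(Y)$. Every vertical strip of finite width contains finitely many roots.

Suppose that $\alpha<\beta\le\alpha+1$ and that no root has real part $\beta$. If $u\in x^\alpha L^p$ and $Pu\in x^\beta L^p$, then
$$u=v+\omega e,\qquad v\in x^\beta H^\mu_p,\quad P_0e=0,$$
where $e$ is a finite sum of terms $x^z(\log x)^lc(y)$ with $c$ smooth, $z$ a root and $\alpha<\operatorname{Re}z<\beta$.

(The theorem is usually stated for $P_0$ and two root-free lines. The form above follows because $P_0(\omega u)\in x^\beta L^p$, by (B) and $P-P_0=O(x)$. If necessary, lower $\alpha$ slightly. The additional terms vanish because $u\in x^\alpha L^p$.)

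**(D) Pseudodifferential operators on $\mathbb R^{n+1}$** [Ta, Chs. 7 and 13]. An operator with symbol in $S^0=S^0_{1,0}$ is bounded on every $H^s_p(\mathbb R^{n+1})$, and its kernel is smooth off the diagonal. A symbol in $S^{-m-n-2}$ gives a $C^m$ kernel. Each of these bounds depends on finitely many symbol seminorms.

## 3. Proofs of Theorems 1 and 2

Conjugating with a power of $x$, we assume in this section that $\gamma=\frac{n+1}2$. Then $\mathcal H^{s,\gamma}_p=H^s_p$.

### 3.1. A Hardy inequality

**Lemma 4.** *Let $A$ be an elliptic cone differential operator, let $1<p<\infty$, and let $\delta\in(0,1)$ be small enough. If $u,Au\in L^p$, then*
$$\|(r/x)^\delta u\|_{L^p}\lesssim\|u\|_{L^p}+r^\mu\|Au\|_{L^p},\qquad 0<r\le1. \tag{3}$$

*Proof.* Take $\delta$ so small that no root satisfies $0<\operatorname{Re}z\le\delta$. By (C), the Banach space $\{v\in L^p:Pv\in x^\delta L^p\}$ is contained in $x^\delta L^p$. The inclusion is bounded by the closed graph theorem. Multiplying the resulting estimate by $r^\delta\le1$ gives
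$$\|(r/x)^\delta v\|_{L^p}\lesssim\|v\|_{L^p}+\|(r/x)^\delta Pv\|_{L^p}.$$

Apply this to $v=\omega_ru$, for which $Pv=\omega_rx^\mu Au+[P,\omega_r]u$. The first term contributes at most $r^\mu\|Au\|_{L^p}$. The commutator has uniformly bounded coefficients and is supported where $x\approx r$. By the interior estimate, it contributes $\lesssim\|u\|_{L^p}+r^\mu\|Au\|_{L^p}$. Finally, $(r/x)^\delta(1-\omega_r)\le4$. ∎

### 3.2. Parametrices on the shells

Put $\tau_k=2^{-k\mu}\langle\lambda\rangle$. This is the size of the spectral parameter at the scale of $U_k$.

**Lemma 5.** *Assume (R) and fix $m\in\mathbb N$. For $\lambda\in\Lambda$ there are pseudodifferential operators $Q_k(\lambda)$ and $E_k(\lambda)$, with kernels compactly supported in $U_k\times U_k$, such that*
$$(A-\lambda)Q_k=\phi_k+E_k$$
*and, for all $s\in\mathbb R$ and $1<p<\infty$:*

*(a) $\|Q_k\|_{H^s_p\to H^s_p}\lesssim\langle\lambda\rangle^{-1}\tau_k/(1+\tau_k)$;*

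*(b) the kernel of $E_k$ has $C^m$-norm $\lesssim1/(1+\tau_k)$;*

*(c) $\big\|\int_{\partial\Lambda}f(\lambda)Q_k(\lambda)\,d\lambda\big\|_{H^s_p\to H^s_p}\lesssim\|f\|_\infty$ for $f\in H_0^\infty$.*

*The same holds with the transpose $A^t$ in place of $A$.*

*Proof.* Put $A_k=2^{-k\mu}A$ and $z=2^{-k\mu}\lambda$, so that $1+|z|\approx1+\tau_k$. Let $a(\zeta,\xi)$ be the principal symbol of $A_k$ in a chart of $U_k$.

*The symbol estimate.* By (R), we have $|z|\|u\|_{L^{p_0}}\lesssim\|(A_k-z)u\|_{L^{p_0}}$ for all $z\in\Lambda$ and $u\in C_c^\infty$. Insert $u=e^{i\rho\zeta\cdot\xi}v$, replace $z$ by $\rho^\mu z$, divide by $\rho^\mu$ and let $\rho\to\infty$. Then let $v$ concentrate at a point. This gives $|z||c|\lesssim|(a-z)c|$ for every vector $c$. Ellipticity gives $|\xi|^\mu|c|\lesssim|ac|\le|(a-z)c|+|z||c|$. Hence $b=(a-z)^{-1}$ exists and
$$|b|\lesssim(|\xi|^\mu+|z|)^{-1},\qquad z\in\Lambda,\ \xi\ne0. \tag{4}$$
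The principal symbol $a(\zeta,-\xi)^T$ of $A_k^t$ satisfies the same estimate. From here on we use (4) in place of (R), so the construction also applies to $A^t$.

*The construction.* By Leibniz's rule, $A_k\operatorname{op}(\sigma)=\operatorname{op}(a\sigma+K\sigma)$. Here $K$ is a differential operator in $\zeta$ whose coefficients are polynomials in $\xi$ of degree at most $\mu-1$. Let $\chi(\xi)$ be smooth, equal to $0$ near $0$ and to $1$ for $|\xi|\ge1$. With $N=\mu+m+n+1$, put
$$\sigma=\chi\sum_{i=0}^N(-bK)^ib+\frac{1-\chi}{1-z}.$$
Applying $a-z+K$ makes the sum telescope:
$$(a-z+K)\sigma=1+e,\qquad e=\chi K(-bK)^Nb+(1-\chi)\,\frac{a+K(1)-1}{1-z}.$$
From (4) and $\partial b=-b(\partial a)b$ we get, on the support of $\chi$,
$$\big|\partial_\zeta^\beta\partial_\xi^\alpha\big((bK)^ib\big)\big|\lesssim|\xi|^{-i-|\alpha|}\,(|\xi|^\mu+|z|)^{-1}. \tag{5}$$
Also $|1-z|\gtrsim1+|z|$ on $\Lambda$. So $(1+|z|)\sigma$ is bounded in $S^0$, and $(1+|z|)e$ is bounded in $S^{-m-n-2}$.

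Split $\phi_k$ into a bounded number of functions $\varphi$ supported in charts of $U_k$. For each of them choose $\tilde\varphi$, supported in the same chart, with $\tilde\varphi=1$ near $\operatorname{supp}\varphi$. Define
$$Q_k=2^{-k\mu}\sum_\varphi\tilde\varphi\operatorname{op}(\sigma)\varphi,\qquad E_k=\sum_\varphi\Big(\tilde\varphi\operatorname{op}(e)\varphi+[A_k,\tilde\varphi]\operatorname{op}(\sigma)\varphi\Big).$$
Then $(A-\lambda)Q_k=\phi_k+E_k$. The coefficients of $[A_k,\tilde\varphi]$ vanish near $\operatorname{supp}\varphi$, so (a) and (b) follow from (D).

*The integral.* For (c), it suffices to show that $\int_{\partial\Lambda}f(2^{k\mu}z)\,\sigma\,dz$ has $S^0$-seminorms $\lesssim\|f\|_\infty$. By Cauchy's formula, the last summand of $\sigma$ contributes $\pm2\pi i f(2^{k\mu})(1-\chi)$.

For the other summands, differentiate under the integral and then fix $(\zeta,\xi)$. If $C$ is a large constant, $b$ is holomorphic in $z$ for $|z|\ge C|\xi|^\mu$, and (4) and (5) hold there too. We may therefore replace the two tails of $\partial\Lambda$ by the arc $|z|=C|\xi|^\mu$, $|\arg z|\le\theta'$. The new contour has length $O(|\xi|^\mu)$, so (5) gives the required bound $\|f\|_\infty|\xi|^{-|\alpha|}$. ∎

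### 3.3. Proof of Theorem 1

Take $m\ge|s|$ and write $R=R(\lambda)$. Let $Q_j'$ and $E_j'$ be the transposes of the operators that Lemma 5 provides for $A^t$. They satisfy (a) and (b), and $Q_j'(A-\lambda)=\phi_j+E_j'$ on $L^{p_0}$. Thus $\phi_jR=Q_j'-E_j'R$ on $L^{p_0}$.

Since $Q_k$ preserves $C_c^\infty\subset\mathcal D(\underline A)$, we also have $R\phi_k=Q_k-RE_k$ on $C_c^\infty$. Together these give
$$\phi_jR\phi_k=\phi_jQ_k+S_{jk},\qquad S_{jk}=E_j'RE_k-Q_j'E_k. \tag{6}$$

Let $r=\langle\lambda\rangle^{-1/\mu}$, so that $x/r\approx\tau_j^{1/\mu}$ on $U_j$. Apply Lemma 4 in $L^{p_0}$ to $u=Rw$. By (R), the right side of (3) is $\lesssim\langle\lambda\rangle^{-1}\|w\|_{L^{p_0}}$.

The same argument applies to $A^t$ and $u=R^tw$ in $L^{p_0'}$. Indeed, $(A^t-\lambda)R^tw=w$ as distributions, because $R(A-\lambda)=1$ on $C_c^\infty$.

Use one $\delta$ for both operators and put $\varepsilon=\delta/(2\mu)<\frac12$. In the operator norm of $L^{p_0}$ we obtain
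$$\|1_{U_j}R\|\lesssim\langle\lambda\rangle^{-1}\tau_j^{2\varepsilon},\qquad \|R1_{U_k}\|\lesssim\langle\lambda\rangle^{-1}\tau_k^{2\varepsilon}.$$
Taking the geometric mean gives
$$\|1_{U_j}R1_{U_k}\|\lesssim\langle\lambda\rangle^{-1}\tau_j^\varepsilon\tau_k^\varepsilon. \tag{7}$$

Put $\psi(\tau)=\min(\tau,\tau^{-1})^\varepsilon$. We claim that
$$\|S_{jk}\|_{H^s_p\to H^s_p}\lesssim\langle\lambda\rangle^{-1}\psi(\tau_j)\psi(\tau_k). \tag{8}$$

By (b), the operators $E_k:H^s_p\to L^{p_0}(U_k)$ and $E_j':L^{p_0}(U_j)\to H^s_p$ have norms $\lesssim(1+\tau_k)^{-1}$ and $\lesssim(1+\tau_j)^{-1}$. So (8) holds for $E_j'RE_k$, by (7) and $\tau^\varepsilon/(1+\tau)\le\psi(\tau)$.

The term $Q_j'E_k$ vanishes unless $|j-k|\le3$, in which case $\tau_j\approx\tau_k$. It satisfies (8) by (a), (b) and $\tau/(1+\tau)^2\le\psi(\tau)^2$. This proves the claim.

Now
$$\sum_j\psi(\tau_j)\lesssim1,\qquad \int_{\partial\Lambda}\psi(\tau_k)\frac{|d\lambda|}{\langle\lambda\rangle}\le2\int_0^\infty\psi(\tau)\frac{d\tau}\tau<\infty .$$
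By (8), the matrix $(\|S_{jk}\|)$ therefore has row and column sums $\lesssim\langle\lambda\rangle^{-1}$. Likewise, the matrix $\big(\int_{\partial\Lambda}|f|\,\|S_{jk}\|\,|d\lambda|\big)$ has row and column sums $\lesssim\|f\|_\infty$.

The remaining term $\phi_jQ_k$ in (6) vanishes unless $|j-k|\le3$. It has norm $\lesssim\langle\lambda\rangle^{-1}$ by (a), and its integral against $f$ has norm $\lesssim\|f\|_\infty$ by (c). Both estimates of the theorem now follow from (A). ∎

### 3.4. Proof of Theorem 2

Apply Theorem 1 with $p_0=p$. Since $C_c^\infty$ is dense in $H^s_p\hookrightarrow L^p$, the operators $R(\lambda)$ and $f(\underline A_0)$ restrict to $H^s_p$ with the stated bounds. It remains to see that $R(\lambda)$ maps $H^s_p$ into $\mathcal D(\underline A_s)$, for then its restriction is the resolvent of $\underline A_s$.

Let $w\in H^s_p$, and write $R(\lambda)w=v+e$ with $v\in x^\mu H^\mu_p$ and $e\in\underline{\mathcal E}$. Then
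$$Pv=x^\mu\big(w+\lambda R(\lambda)w-Ae\big)\in x^\mu H^s_p .$$
By (B), $v\in x^\mu H^{s+\mu}_p$. ∎

## 4. Proof of Theorem 3

Put $L=1-\Delta$ and $\nu=\gamma-\frac{n-3}2$. Condition (2) says that $0<\nu<\min(\bar\varepsilon,2)$, and it implies $\gamma>-1$. The base space and the domain are
$$X=x^{\nu-2}H^s_p,\qquad D=x^\nu H^{s+2}_p\oplus\mathbb C_\omega\hookrightarrow X .$$

In Sections 4.1 and 4.2, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(g)=x^{-(n+1)/2}L^2$. Let $V=\{u\in L^2(g):\nabla u\in L^2(g)\}$. Fix $\theta\in(0,\pi)$. For $\lambda\in\Lambda_\theta$ put
$$r=\langle\lambda\rangle^{-1/2},\qquad \mathcal N(u)=\|\nabla u\|+r^{-1}\|u\|,\qquad B(u,v)=(\nabla u,\nabla v)+(1-\lambda)(u,v).$$
For $u\in V$ and fixed $b\in[0,1)$ we have
$$|B(u,u)|\gtrsim\mathcal N(u)^2,\qquad \|(r/x)^bu\|\lesssim r\,\mathcal N(u). \tag{9}$$

The first estimate holds because $|\arg\lambda|\ge\theta$. For the second, use the one-dimensional Hardy inequality $\|x^{-b}v\|\lesssim\|x^{1-b}\partial_xv\|$. It is valid for $v$ supported in $\{x<\frac12\}$, with no condition at $x=0$, because $2b<n+1$. Apply it to $v=\omega_ru$, and note that $(r/x)^b(1-\omega_r)\le4$.

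### 4.1. The map $L-\lambda:D\to X$ is bijective

Since $p\ge2$, Hölder's inequality gives $x^\eta L^p\hookrightarrow L^2$ for every $\eta>0$. Hence $D\hookrightarrow V$, and $X\hookrightarrow x^{-b}L^2(g)$ for some $b\in[0,1)$. By (9) and the Lax–Milgram lemma, each $w\in X$ determines a unique $u\in V$ with
$$B(u,v)=(w,v)\quad\text{for all }v\in V. \tag{10}$$

Every $u\in D$ satisfies (10) with $w=(L-\lambda)u$. This follows by integration by parts on the dense subspace $C_c^\infty+\mathbb C_\omega$. So $L-\lambda$ is injective on $D$.

For surjectivity, we show that the solution $u$ of (10) lies in $D$. The operator $P=x^2(L-\lambda)$ satisfies $Pu=x^2w\in x^\nu H^s_p$, and
$$-P_0=(x\partial_x)^2+(n-1)x\partial_x+\Delta_{h(0)} .$$
Its roots are $-\frac{n-1}2\pm\big(\frac{(n-1)^2}4-\lambda_i\big)^{1/2}$. Choose $\alpha$ slightly below $-\frac{n-1}2$, so that $0$ is the only root in $(\alpha,\nu]$. By (9), $u\in x^\alpha L^2$. By (B), $u\in x^\alpha L^p$.

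Use (C) to raise the weight from $\alpha$ towards $\nu$, in steps of length at most $1$ whose endpoints avoid $0$. The step that crosses $0$ gives $u=v+\omega e$. Here $v\in x^\beta H^2_p\subset V$ for some $\beta\in(0,\nu]$, and $e$ is a polynomial in $\log x$ with $P_0e=0$.

Expanding in eigenfunctions of $\Delta_{h(0)}$ shows that $e=c_0+c_1\log x$, with $c_0,c_1$ locally constant and $c_1=0$ if $n\ge2$. If $n=1$, then $c_1=0$ as well, because $\omega e=u-v\in V$.

Since $\nu<2$, we have $P(\omega c_0)\in x^\nu H^s_p$. So we may continue with $v$ in place of $u$ until we reach $v\in x^\nu L^p$. Then (B) gives $v\in x^\nu H^{s+2}_p$, and $u\in D$.

Thus the resolvent exists on $\Lambda_\theta$ for all $s\ge0$ and $p\ge2$. These resolvents agree on $C_c^\infty$, since all are given by (10).

### 4.2. The resolvent bound, and part (a)

By Theorem 1 and Section 4.1, it suffices to prove (R) for $s=0$ and $p=2$. The norm of $X$ is then equivalent to $\|u\|_\gamma=\|x^{-\gamma}u\|$. Let $u\in D$ and $w=(L-\lambda)u$.

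For $M\ge1$ put $\varrho=(x+Mr)^{-\gamma}$. Multiplication by $\varrho$ preserves $V$, and $G=\nabla\log\varrho$ satisfies $|G|\le C/(Mr)$. With $U=\varrho u$,
$$B(u,\varrho^2u)=(\nabla U-UG,\nabla U+UG)+(1-\lambda)\|U\|^2=B(U,U)+O(M^{-1})\,\mathcal N(U)^2 .$$
Fix $M$, independent of $\lambda$, so large that the last term is absorbed by the first estimate in (9).

We have $x^\gamma\varrho=(1+Mr/x)^{-\gamma}\lesssim1+(r/x)^b$ with $b=\max(0,-\gamma)<1$. So (9) and (10) give
$$\mathcal N(U)^2\lesssim|(w,\varrho U)|\le\|w\|_\gamma\,\|x^\gamma\varrho U\|\lesssim r\,\|w\|_\gamma\,\mathcal N(U).$$
Consequently
$$\|\varrho u\|\le r\,\mathcal N(U)\lesssim r^2\|w\|_\gamma. \tag{11}$$

Let $0<\eta<1$. On $\{x\ge\eta r\}$ we have $x^{-\gamma}\le C_\eta\varrho$, so (11) applies. On $\{x<\eta r\}$ we have $1\le\eta^\delta(r/x)^\delta$, and we apply Lemma 4 to $x^{2-\nu}Lx^{\nu-2}$. This yields
$$\|u\|_\gamma\le C_\eta r^2\|w\|_\gamma+C\eta^\delta\big(\|u\|_\gamma+r^2\|Lu\|_\gamma\big).$$
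Here $r^2\|Lu\|_\gamma\le r^2\|w\|_\gamma+\|u\|_\gamma$. For small $\eta$ the terms containing $\|u\|_\gamma$ can be absorbed, leaving $\|u\|_\gamma\lesssim\langle\lambda\rangle^{-1}\|w\|_\gamma$. This is (R), and (a) follows.

### 4.3. Part (b)

Regard $L$ as the operator in $X$ with domain $D$, so that $\mathcal D(L^2)=\mathcal D(\underline\Delta^2)$. Apply (a) with $\theta<\pi/4$. Then $L^2$ is sectorial, and $(L^2)^{it}=L^{2it}$ [Ha, Ch. 3]. So $L^2$ has bounded imaginary powers of angle $2\theta<\pi/2$.

Since $X$ is a UMD space, the Dore–Venni theorem applies ([DV]; see [Am, §III.4.10]). It says that for $u_0\in X_q$ and $w\in L^q(0,T;X)$, the problem $u'+L^2u=w$, $u(0)=u_0$, has a unique solution in
$$\mathbb E=W^1_q(0,T;X)\cap L^q(0,T;\mathcal D(L^2))\hookrightarrow C([0,T];X_q).$$
This solution is given by Duhamel's formula.

The moment inequality $\|Lu\|_X^2\lesssim\|u\|_X\|L^2u\|_X$ gives $\|e^{-tL^2}\|_{X\to D}\lesssim t^{-1/2}$. Since $q>2$, it also gives
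$$X_q\hookrightarrow(X,\mathcal D(L^2))_{1/2,1}\hookrightarrow D.$$

The Cahn–Hilliard equation is
$$u'+L^2u=F(u),\qquad F(u)=u+\Delta(u^3-3u).$$
The space $H^{s+2}_p$ is an algebra because $s+2>(n+1)/p$. The function $x^\nu$ and the elements of $\mathbb C_\omega$ are multipliers on it, and $\omega^2-\omega\in C_c^\infty$. Hence multiplication is continuous on $D$, and $F:D\to X$ is Lipschitz on bounded sets.

On any fixed ball of $C([0,T];D)$, the map
$$\Phi(u)(t)=e^{-tL^2}u_0+\int_0^te^{-(t-t')L^2}F(u(t'))\,dt'$$
therefore has Lipschitz constant $O(T^{1/2})$, and its integral term has size $O(T^{1/2})$. For small $T$, the contraction principle gives a fixed point $u$. The same Lipschitz estimate, applied on successive short intervals, shows that $u$ is the only fixed point in $C([0,T];D)$.

Since $F(u)\in C([0,T];X)$, the Dore–Venni theorem shows that $u$ belongs to $\mathbb E$ and solves the equation. Conversely, every solution in $\mathbb E$ lies in $C([0,T];D)$ and is a fixed point of $\Phi$. This proves existence and uniqueness. ∎
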